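\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Equations with L\'evy white noise]{On the Cauchy problem for stochastic
parabolic integro-differential equations with multiplicative L\'evy white noise:
a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parabolic equation of order $\sigma<d$ is driven by multiplicative L\'evy
space-time white noise. The generator is the Laplacian or a possibly singular
nonlocal operator whose order may carry a logarithmic correction. We find the
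exact condition on the small jumps of the noise under which the equation is
solvable for every Lipschitz coefficient. It is a tail condition of Hardy type.
For critical noises, solvability depends on the size of the coefficient. The
result is new even for the linear heat equation in dimension $d\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\nu$ be a L\'evy measure on $\R^d\setminus\{0\}$ whose order
$\sigma=\inf\{\alpha:\int_{|y|\le1}|y|^\alpha d\nu<\infty\}$ lies in $(0,2)$.
Suppose that $\int_{|y|>1}|y|d\nu<\infty$ when $\sigma>1$, and that $y$ has zero
$\nu$-integral over every centered annulus when $\sigma=1$. Put
\[
L\varphi(x)=\int[\varphi(x+y)-\varphi(x)-\chi_\sigma(y)\,y\cdot\nabla\varphi(x)]\nu(dy),
\qquad w(r)=\nu(|y|>r)^{-1},
\]
where $\chi_\sigma$ equals $0$, $1_{|y|\le1}$ or $1$ according as $\sigma<1$,
$\sigma=1$ or $\sigma>1$. We also admit $L=\frac12\Delta$, with $\sigma=2$ and
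$w(r)=r^2$.

Let $\Pi$ be a L\'evy measure on $\R_0=\R\setminus\{0\}$. Let $N$ be a Poisson
measure on $[0,\infty)\times\R^d\times\R_0$ with intensity $dt\,dy\,\Pi(dz)$, and
let $q=N-dt\,dy\,\Pi(dz)$. Our subject is the Cauchy problem
\begin{equation}\label{main}
\begin{split}
du(t,x)&=Lu(t,x)\,dt+\int F(u(t,y))\,z\,\delta_y(x)\,q(dt,dy,dz),\\
u(0,x)&=g(x),\qquad (t,x)\in E=[0,T]\times\R^d .
\end{split}
\end{equation}
We ask how rough the noise can be if \eqref{main} is to have a function-valued
solution. For Gaussian noise the answer is Dalang's condition \cite{Da}. When
$d<\sigma$, the same $L_2$ argument applies to \eqref{main} and puts no
restriction on the small jumps. We assume that $d>\sigma$, where that argument
fails, and write $\theta=\sigma/d\in(0,1)$.

We show that the answer is given by the number
\begin{equation}\label{index}
\I(\Pi)=\limsup_{r\to0}\ \log\frac1r\int_{|z|\le r}|z|\,w(|z|^{1/d})\,\Pi(dz).
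\end{equation}
Under assumptions \textbf{A}, \textbf{B}, \textbf{C} below, \eqref{main} is
solvable for all Lipschitz $F$ if and only if $\I(\Pi)=0$. For $F(u)=\beta u$ and
$g=1$, it is solvable for some $\beta>0$ if and only if $\I(\Pi)<\infty$. If
$0<\I(\Pi)<\infty$, a solution exists for small $\beta$ and does not exist for
large $\beta$.

The starting point of this paper is the $L_p$ theory of Mikulevi\v{c}ius and
Phonsom \cite{MP} for equations with Poisson noise and O-regularly varying $w$
(see \cite{DoR} for recent deterministic estimates with singular $\nu$). An
$L_p$ estimate with $p<2$, applied to \eqref{main}, needs both
$\int|z|^p\Pi(dz)<\infty$ and $p<1+\theta$. This is the condition under which
Lipschitz equations have been solved, in \cite{SLB,Ch} for the heat equation and
in \cite{KP} by maximal regularity for time-fractional equations. The closest
results are those of Berger and Lacoin \cite{BL} and of Berger, Chong and Lacoin
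\cite{BCL}. They treat $L=\frac12\Delta$, $F(u)=\beta u$ and positive jumps, and
they obtain the optimal condition for $d=1,2$. For $d\ge3$ they prove that the
first of the conditions
\begin{equation}\label{known}
\int_0^1z^{1+2/d}\,\Pi(dz)<\infty,\qquad
\int_0^1z^{1+2/d}\log\frac1z\,\Pi(dz)<\infty
\end{equation}
is necessary and the second is sufficient. Our theorem closes this gap and shows
that neither condition is sharp. It also covers nonlinear $F$, jumps of both
signs and nonlocal $L$. On the other hand, \cite{BL,BCL} allow much heavier
large jumps than we do.

The proof has three parts. First, a two-sided estimate reduces \eqref{main} to
sums of positive weights over chains of Poisson atoms. It uses the decoupling
of tangent processes \cite{KW}; decoupling was applied to the linear equation in
\cite{BCL}. Second, we bound these sums by splitting each chain at an atom from
its largest size class, with a moment exponent that depends on the class. Third,
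for large $\I(\Pi)$ we use size-biasing, as in \cite{BL}, and merge atoms
pairwise over many scales into clusters of very large weight. The merging was
suggested by the Derrida--Retaux model \cite{DeR}, and \eqref{index} has the form
of Hille's non-oscillation criterion \cite{Hi}. No result of these last two
papers is used.

Section 2 contains the statements and examples. Section 3 collects estimates of
$w$ and of the transition density. Section 4 gives the two-sided estimate for
stochastic convolutions, and the theorems are proved in Section 5. The
decoupling inequality is proved in the Appendix.

\section{Notation, function spaces, main results and examples}

\subsection{Notation}

We write $A\asymp B$ if $C^{-1}B\le A\le CB$. Unless stated otherwise, the
constants $C,c>0$ depend only on $L$ (which includes $d$). The filtration is the
augmented one generated by $N$. We set
\[
a(t)=\inf\{r:w(r)\ge t\},\qquad V(t)=a(t)^d,\qquad h(v)=w(v^{1/d}).
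\]
Let $Z$ be the L\'evy process generated by $L$, let $G_t$ be the density of
$Z_t$, and let $T_tg(x)=\E g(x+Z_t)$. Points of $E$ are denoted by
$\xi,\eta,\zeta$. For $\xi=(s,y)$ and $\eta=(t,x)$ we put
$G(\xi,\eta)=G_{t-s}(y-x)$ if $s<t$, and $G(\xi,\eta)=0$ otherwise.

A \emph{chain} of length $k$ is a sequence of atoms
$(\xi_1,z_1),\dots,(\xi_k,z_k)$ of a point measure whose times strictly increase.
Sums over atoms and chains are averaged by the Mecke formula
\cite[Chapter 4]{LP}. The image of $\Pi$ under $z\mapsto Mz$ is denoted by
$\Pi_M$.

For a predictable field $v$ and a Borel function $\kappa$ with
$|\kappa(z)|\le|z|$, let
\[
\K^\kappa v(\eta)=\int G(\xi,\eta)v(\xi)\kappa(z)\,q(d\xi,dz).
\]
We say that $\K^\kappa v$ \emph{is defined} if
$\E(\int G(\cdot,\eta)^2v^2\kappa^2dN)^{1/2}<\infty$ for all $\eta\in E$. Each
value is then the terminal value of a uniformly integrable martingale, and we
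take a predictable modification (see \cite{Ch}). We write $\K$ if
$\kappa(z)=z$, and $\K_\varepsilon$ if $\kappa(z)=z1_{|z|>\varepsilon}$.

\subsection{Function spaces}

Fix $p\in(1,2)$ and let $N'$ be an independent copy of $N$. For a field $v$
independent of $N'$, put $Q_0(v;\eta)=|v(\eta)|$ and, for $k\ge1$,
\[
Q_k(v;\eta)^2=\sum v(\xi_1)^2\prod_{i=1}^kz_i^2\,G(\xi_i,\xi_{i+1})^2,
\qquad \xi_{k+1}=\eta .
\]
The sum is over all chains of $N'$ of length $k$. Define
\[
[v]_{k,\eta}=\big(\E\,Q_k(v;\eta)^p\big)^{1/p},\qquad
|v|_M=\sup_{\eta\in E}\sum_{k\ge0}M^k[v]_{k,\eta}.
\]
These quantities do not change if $v$ is replaced by a measurable modification.
Let $\mathbb X_M$ be the space of predictable fields with $|v|_M<\infty$. Note
that $\E|v(\eta)|^p\le|v|_M^p$ for all $\eta$.

A \emph{solution} of \eqref{main} is a predictable field $u$ such that
$\sup_E\E|u|^p<\infty$, $\K F(u)$ is defined, and
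\[
u(t,x)=T_tg(x)+\K F(u)(t,x)\quad\text{a.s., for each }(t,x)\in E .
\]
Suppose that $F$ is Lipschitz and $\int_{|z|>1}|z|\Pi(dz)<\infty$. By Gronwall's
lemma, the equation with $\K_\varepsilon$ in place of $\K$ has exactly one
solution bounded in $L_1(\Omega)$. We denote it by $u_\varepsilon$.

\subsection{Main results}

For nonlocal $L$ we make the following assumptions. The first two are those of
\cite{MP}. For $L=\frac12\Delta$ no assumption is needed, and $\ell=1$.

\smallskip
\textbf{A.} The function $w$ is continuous and O-regularly varying at zero and at
infinity. Its lower and upper indices $p_i\le q_i$, $i=1,2$, lie in $(0,1)$ if
$\sigma<1$ and in $(1,2)$ if $\sigma>1$. If $\sigma=1$, then
$0<p_i\le1\le q_i<2$.

\textbf{B.} $\displaystyle\inf_{R>0,\,|e|=1}w(R)R^{-2}\int_{|y|\le R}|e\cdot y|^2\nu(dy)>0$.

\textbf{C.} $w(r)\asymp r^\sigma\ell(\log\frac1r)$ for $r\le1/e$, where, for some
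$\alpha_1>-1$ and $\alpha_2$,
\[
C^{-1}(s'/s)^{\alpha_1}\le\ell(s')/\ell(s)\le C(s'/s)^{\alpha_2},
\qquad1\le s\le s' .
\]

\begin{theorem}\label{t1}
Let \textbf{A}, \textbf{B}, \textbf{C} hold, $d>\sigma$ and $1<p<1+\theta$.
Assume that $\int_{|z|>1}|z|^p\Pi(dz)<\infty$. There are constants $c_*,C_*>0$,
depending only on $L$ and $p$, such that the following holds for all $T>0$,
$\beta>0$ and bounded Borel $g$.

(i) Let $|F(u)-F(v)|\le\beta|u-v|$ and $\beta^{1+\theta}\I(\Pi)<c_*$. Then, for
some $M=M(p,\beta)$, problem \eqref{main} has a unique solution $u$ in
$\mathbb X_M$, and
\[
|u|_M\le C(L,p,\beta,\Pi,T)\big(\sup|g|+|F(0)|\big).
\]
Moreover, $\E|u_\varepsilon(\eta)-u(\eta)|^p\to0$ as $\varepsilon\to0$ for each
$\eta\in E$. If $F$ is linear, there is no other solution.

(ii) Let $F$ be Borel with $|F(u)|\ge\beta|u|$, let $\inf g>0$, and let
$\beta^{1+\theta}\I(\Pi)>C_*$. Then \eqref{main} has no solution.
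\end{theorem}

\begin{corollary}
Under the assumptions of Theorem \ref{t1}, problem \eqref{main} is solvable for
all Lipschitz $F$ and bounded $g$ if and only if $\I(\Pi)=0$. For $F(u)=\beta u$
and $g=1$, it is solvable for some $\beta>0$ if and only if $\I(\Pi)<\infty$.
\end{corollary}

For positive jumps the failure is not a matter of moments, since the
approximations collapse.

\begin{theorem}\label{t2}
Let \textbf{A}, \textbf{B}, \textbf{C} hold and $d>\sigma$. Let $\Pi$ be carried by
$(0,\infty)$, with $\int_1^\infty z\Pi(dz)<\infty$, and let $g=1$,
$F(u)=\beta u$, $\beta>0$. There is $C^*=C^*(L)$ such that, if
$\beta^{1+\theta}\I(\Pi)>C^*$, then $u_\varepsilon(t,x)\to0$ in probability as
$\varepsilon\to0$, for all $t>0$ and $x\in\R^d$.
\end{theorem}

\begin{example}
Let $L$ be $\frac12\Delta$ or the generator of a nondegenerate symmetric
$\sigma$-stable process, for instance one with independent coordinates. Near
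zero let
\[
\Pi(dz)=|z|^{-2-\theta}\Big(\log\frac1{|z|}\Big)^{-\gamma}dz .
\]
Then $\I(\Pi)$ is zero if $\gamma>2$, positive and finite if $\gamma=2$, and
infinite if $\gamma<2$. For the heat equation and $1<\gamma<2$, the first
condition in \eqref{known} holds, but the linear equation has no solution for
any $\beta>0$. Now take $\gamma=2$ and divide the density by $\log\log(1/|z|)$.
The second condition in \eqref{known} fails, but $\I(\Pi)=0$.
\end{example}

\begin{example}
Let $\nu$ satisfy \textbf{A} and \textbf{B}, with
$w(r)\asymp r^\sigma(\log\frac1r)^\alpha$ near zero and $\alpha>-1$. For the
noise of the previous example the critical exponent is $\gamma=2+\alpha$.
\end{example}

\begin{remark}
We do not determine the critical value of $\beta$ when $0<\I(\Pi)<\infty$. For
nonlinear $F$, uniqueness is proved only in $\mathbb X_M$. The case $d=\sigma$ is
not treated.
\end{remark}

\section{Auxiliary results}

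\subsection{Some estimates of O-RV functions}

We have $w(a(t))=t$. Hence \textbf{C} gives, for $v,\tau\in(0,1/e]$,
\begin{equation}\label{V}
h(v)\asymp v^\theta\ell\Big(\log\frac1v\Big),\qquad
V(\tau)^{-\theta}\asymp\frac1\tau\,\ell\Big(\log\frac1\tau\Big).
\end{equation}
Since $\alpha_1>-1$, we also have $A\ell(A)\to\infty$ as $A\to\infty$, and
\begin{equation}\label{ell}
\int_1^A\ell(s)\,ds\le C\int_1^\infty e^{-s/2A}\ell(s)\,ds\le CA\ell(A),
\qquad A\ge1 .
\end{equation}
By \eqref{V}, $h(M|z|)\asymp M^\theta h(|z|)$ for all sufficiently small $|z|$,
with constants independent of $M$. Therefore
\begin{equation}\label{scale}
\I(\Pi_M)\asymp M^{1+\theta}\I(\Pi),\qquad M>0 .
\end{equation}

\begin{lemma}\label{l1}
For each $T$ there is $A_T$ with the following property. If $A\ge A_T$,
$\alpha=\theta(1-1/A)$, $e^{-2A}<z^\theta\le e^{-A}$ and $r\ge1$, then
\[
\int_0^T\Big[1\wedge\frac z{rV(\tau)}+\frac1A\Big(\frac z{rV(\tau)}\Big)^\alpha\Big]d\tau
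\le Ch(z)\,r^{-\alpha}.
\]
The constant $C$ does not depend on $T$.
\end{lemma}

\begin{proof}
Let $v=z/r$ and write $v^\theta=e^{-s}$, so that $s\ge A$. By \eqref{V},
$V(h(v))\asymp v$, and $1/V(\tau)$ is comparable to $\tau^{-1/\theta}$ up to a
logarithmic factor. Since $1/\theta>1$,
\[
\int_0^T1\wedge\frac v{V(\tau)}\,d\tau\le h(v)+v\int_{h(v)}^{1/e}\frac{d\tau}{V(\tau)}+CTv
\le Ch(v)
\]
for large $A$. Also
$h(v)\le Cv^\theta\ell(A)(s/A)^{\alpha_2}\le C\ell(A)v^\theta e^{s/A}=C\ell(A)v^\alpha$.

Next, $\ell(s')\ge c/s'$ implies $\ell(s')^{-1/A}\le Ce^{s'/2A}$. By \eqref{V} and
\eqref{ell},
\[
\int_0^TV(\tau)^{-\alpha}d\tau\le C\int_1^\infty e^{-s'/A}\ell(s')^{1-1/A}ds'+CT
\le CA\ell(A)
\]
for large $A$. So the integral in the lemma is at most $C\ell(A)v^\alpha$.
Finally, $z^\alpha\le e^2z^\theta$ and $\ell(A)z^\theta\asymp h(z)$.
\end{proof}

\subsection{Estimates for probability density}

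Let $P_R(x)=c_dR(R^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel. We use three facts,
valid for all $t>0$. First, $a(2t)\le Ca(t)$. Second, there is $K$ such that
\begin{equation}\label{tight}
\Pb(|Z_t|\le Ka(t))\ge\tfrac12 .
\end{equation}
Third,
\begin{equation}\label{dec}
G_t=G_t^0*\mu_t,\qquad G^0_t\le CP_{a(t)},
\end{equation}
where $G_t^0$ is a probability density and $\mu_t$ is a probability measure.

For $L=\frac12\Delta$ these facts are obvious. Under \textbf{A} and \textbf{B}
they follow from \cite[Sections 3.1 and 3.2]{MP}. It is shown there that
$w(R)/w(r)\ge c(R/r)^{\alpha}$ for $r\le R$ and some $\alpha>0$, and that
$Z_t/a(t)$ has a moment of some positive order bounded uniformly in $t$. It is
also shown that the law of $Z_t/a(t)$ is the convolution of a probability measure
with a density $f$ satisfying $\int(1+|x|^2)^n|D^mf|dx\le C(n,m)$ for all $n,m$.
The Sobolev embedding gives $f\le CP_1$, which is \eqref{dec}.

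The density $G_t$ can be very irregular at large distances. We replace it by
\[
\rho_t=G_t*P_{a(t)},
\]
and define $\rho(\xi,\eta)$ in the same way as $G(\xi,\eta)$.

\begin{lemma}\label{l2}
There is $C_0$ such that $G_t\le C_0\rho_t$. Let $\xi,\zeta,\eta$ have times
$s<t'<t$, let $\zeta=(t',y')$, and put
\[
b(\zeta)=\frac{\rho(\xi,\zeta)\rho(\zeta,\eta)}{\rho(\xi,\eta)},\qquad
\tau=(t'-s)\wedge(t-t').
\]
Then $\int b(t',y')\,dy'\le C$ and $b(\zeta)\le C/V(\tau)$.
\end{lemma}

\begin{proof}
Note that $P_{R'}(x+e)\asymp P_R(x)$ if $R'\asymp R$ and $|e|\le CR$. By
\eqref{dec}, $G_t^0$ gives mass at least $1/2$ to a centered ball of radius
$Ca(t)$. Hence $G_t^0*P_{a(t)}\ge cP_{a(t)}\ge cG_t^0$. Convolution with $\mu_t$
gives the first claim.

Since $a(s)+a(t)\asymp a(s+t)$,
\[
\rho_s*\rho_t=G_{s+t}*P_{a(s)+a(t)}\le C\rho_{s+t}.
\]
This is the bound for $\int b\,dy'$. Finally, $b(t',y'+e)\asymp b(t',y')$ for
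$|e|\le a(\tau)$. Integration over such $e$ gives $V(\tau)b(\zeta)\le C$.
\end{proof}

\section{Equivalent norms of stochastic convolutions}

The next statement uses no estimate of $G$.

\begin{proposition}\label{p1}
There is $C_p\ge1$, depending only on $p$, such that the following holds for
every predictable $v$, $k\ge0$ and $\eta\in E$.

(i) If $[v]_{1,\zeta}<\infty$ for all $\zeta\in E$, then $\K^\kappa v$ is defined.

(ii) If $\K^\kappa v$ is defined, then
$[\K^\kappa v]_{k,\eta}\le C_p[v]_{k+1,\eta}$. If $\K v$ is defined, then
$[v]_{k+1,\eta}\le C_p[\K v]_{k,\eta}$.

(iii) If $v\in\mathbb X_M$, then $[(\K-\K_\varepsilon)v]_{k,\eta}\to0$ as
$\varepsilon\to0$.
\end{proposition}

\begin{proof}
Write $Q_k(f;\eta)^2=\sum_jm_jf(\eta_j)^2$, where the weights $m_j$ and the points
$\eta_j$ are functions of $N'$. Let
\[
J(\xi)=\sum_jm_jG(\xi,\eta_j)^2,\qquad H(\xi,z)=\kappa(z)^2v(\xi)^2J(\xi).
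\]
The function $H$ is predictable for $N$, in the filtration enlarged by $N'$. On
the other hand, $J(s,y)$ is a function of $(s,y)$ and of the atoms of $N'$ with
times larger than $s$. So $H$ is also predictable for the time reversal of $N'$,
in its filtration enlarged by $N$. The two Poisson measures have the same
intensity. Lemma \ref{lA} of the Appendix, applied to each of them, shows that
\begin{equation}\label{swap}
\frac16\,\E\Big(\int H\,dN'\Big)^{p/2}\le\E\Big(\int H\,dN\Big)^{p/2}
\le6\,\E\Big(\int H\,dN'\Big)^{p/2}.
\end{equation}
Moreover, $\int H\,dN'\le Q_{k+1}(v;\eta)^2$, with equality if $\kappa(z)=z$. The
case $k=0$ gives (i).

Given $N'$, the vector $(\sqrt{m_j}\,\K^\kappa v(\eta_j))_{j\le n}$ is the
terminal value of a uniformly integrable $\R^n$-valued martingale. Its quadratic
variation increases to $\int H\,dN$ as $n\to\infty$. The constants in the
inequalities of Doob and of Burkholder, Davis and Gundy do not depend on $n$
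(see \cite{MR}). Hence $[\K^\kappa v]^p_{k,\eta}$ is comparable to
$\E(\int H\,dN)^{p/2}$, with constants depending only on $p$. Together with
\eqref{swap} this gives (ii). For (iii), take $\kappa(z)=z1_{|z|\le\varepsilon}$
and use dominated convergence on the right side of \eqref{swap}.
\end{proof}

\section{Proof of the main results}

\subsection{Estimate of sums over chains}

For points $\xi,\eta\in E$ with increasing times, define $S(\xi,\eta)\ge1$ by
\begin{equation}\label{S}
S(\xi,\eta)^2=\rho(\xi,\eta)^{-2}\sum_{k\ge0}\ \sum\ \prod_{i=1}^kz_i^2
\prod_{i=0}^k\rho(\xi_i,\xi_{i+1})^2,\quad \xi_0=\xi,\ \xi_{k+1}=\eta .
\end{equation}
The inner sum is over the chains of $N$ of length $k$. The empty chain
contributes $1$.

\begin{proposition}\label{p2}
There is $c_1=c_1(L)>0$ with the following property. If $\I(\Pi)<c_1$,
$1<p<1+\theta$ and $\int_{|z|>1}|z|^p\Pi(dz)<\infty$, then
$\sup_{\xi,\eta}\E S(\xi,\eta)^p<\infty$ for every $T$.
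\end{proposition}

\begin{proof}
For $r>0$ and $x\ge0$ let $\phi_r(x)=x\wedge(x^2/r)$. The function
$x\mapsto\phi_r(\sqrt x)$ is concave and vanishes at zero, so it is subadditive.
Also $\phi_r(cx)=c\phi_{r/c}(x)$, $\phi_r$ decreases in $r$, and
$\phi_{r/C}\le C\phi_r$ for $C\ge1$.

For $n\ge1$ put
\[
A_n=2^n,\qquad\theta_n=\theta(1-1/A_n),\qquad
D_n=\{z:e^{-2A_n}<|z|^\theta\le e^{-A_n}\}.
\]
Define $S_{n,k}$ as in \eqref{S}, using only the chains of length at most $k$
whose sizes all lie in $\bigcup_{m\ge n}D_m$. We shall find $n_0$ such that
\begin{equation}\label{hyp}
\E\phi_r(S_{n,k}(\xi,\eta))\le r^{-1}+A_n^{-1}r^{-\theta_n}
\end{equation}
for all $n\ge n_0$, $r\ge1$, $k\ge0$ and all $\xi,\eta$. We use induction on $k$,
for all $n$ at once. For $k=0$ the claim is clear. Suppose that it holds for $k$.

\emph{Step 1. A product estimate.} Let $m\ge n_0$. Let $S',S''\ge1$ be independent
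and satisfy \eqref{hyp} with indices $m$ and $m+1$ respectively. We claim that
\begin{equation}\label{prod}
\E\phi_r(S'S'')\le C\big(1\wedge r^{-1}+A_m^{-1}r^{-\theta_m}\big),\qquad r>0 .
\end{equation}
For $r<1$ we have $\phi_r(S'')=S''=\phi_1(S'')$. Hence for all $r>0$
\[
\E\phi_r(S'')\le2(1\wedge r^{-1})+A_m^{-1}r^{-\theta_{m+1}}1_{r\ge1},
\]
and the same bound holds for $S'$ with $\theta_m$ in place of $\theta_{m+1}$.
Conditioning on $S'$ gives
\[
\E\phi_r(S'S'')\le2\E\phi_r(S')
+A_m^{-1}r^{-\theta_{m+1}}\E\big[S'^{\,1+\theta_{m+1}}1_{S'\le r}\big].
\]
The last expectation vanishes if $r<1$. If $r\ge1$, it is at most
\[
2\sum_{1\le2^j\le r}2^{j\theta_{m+1}}\E\phi_{2^j}(S')
\le2\sum_{1\le2^j\le r}\big(2^{-j(1-\theta)}+A_m^{-1}2^{j(\theta_{m+1}-\theta_m)}\big).
\]
Since $\theta_{m+1}-\theta_m=\theta/2A_m$, this sum is at most
$Cr^{\theta_{m+1}-\theta_m}$. So \eqref{prod} holds.

\emph{Step 2. The induction.} Given a nonempty chain, let $m$ be the least index
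such that the chain has a size in $D_m$. Split the chain at its last atom
$(\zeta,z)$ with $z\in D_m$. With $b$ as in Lemma \ref{l2}, we obtain
\[
S_{n,k+1}(\xi,\eta)^2\le1+\sum_{m\ge n}\ \sum_{(\zeta,z):\,z\in D_m}
z^2b(\zeta)^2S_{m,k}(\xi,\zeta)^2S_{m+1,k}(\zeta,\eta)^2 .
\]
For fixed $\zeta$, the variables $S'=S_{m,k}(\xi,\zeta)$ and
$S''=S_{m+1,k}(\zeta,\eta)$ depend on disjoint time intervals, so they are
independent. By Lemma \ref{l2},
\[
\phi_r(|z|bS'S'')\le C|z|b\,\phi_{rV(\tau)/|z|}(S'S'').
\]
We use subadditivity, the Mecke formula, \eqref{prod} and the bound
$\int b\,dy'\le C$. For $r\ge1$ this shows that $\E\phi_r(S_{n,k+1})-r^{-1}$ is at
most
\[
C\sum_{m\ge n}\int_{D_m}|z|\int_0^T\Big[1\wedge\frac{|z|}{rV(\tau)}
+\frac1{A_m}\Big(\frac{|z|}{rV(\tau)}\Big)^{\theta_m}\Big]d\tau\,\Pi(dz).
\]
Let $A_{n_0}\ge A_T$. By Lemma \ref{l1}, and since $\theta_m\ge\theta_n$, this is at
most
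\[
C_1r^{-\theta_n}\int_{|z|^\theta\le e^{-A_n}}|z|h(|z|)\,\Pi(dz),\qquad C_1=C_1(L).
\]
Put $c_1=1/C_1$. If $\I(\Pi)<c_1$, the last integral is at most $c_1/A_n$ for all
large $n$. So \eqref{hyp} holds for $k+1$, provided $n_0$ is large. The choice of
$n_0$ does not depend on $k$.

\emph{Step 3. The large jumps.} Increase $n_0$ so that $\theta_{n_0}>p-1$, and let
$\bar S=\lim_kS_{n_0,k}$. By \eqref{hyp}, $\Pb(\bar S>r)\le2r^{-1-\theta_{n_0}}$
for $r\ge1$. Thus $\E\bar S^p$ is bounded uniformly in $\xi,\eta$.

Let $S_k$ be defined by \eqref{S} using all chains of length at most $k$. Split a
chain at its first atom with $|z|^\theta>e^{-A_{n_0}}$, if there is one. Summing
over such atoms, we get
\[
S_{k+1}(\xi,\eta)^2\le\bar S(\xi,\eta)^2
+\sum z^2b(\zeta)^2\bar S(\xi,\zeta)^2S_k(\zeta,\eta)^2 .
\]
For $\lambda>0$ let $f_k=\sup e^{-\lambda(t-s)}\E S_k(\xi,\eta)^p$, where $s$ and
$t$ are the times of $\xi$ and $\eta$. The function $x^{p/2}$ is subadditive,
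$b^p\le CbV(\tau)^{1-p}$, and $|z|^p$ is $\Pi$-integrable away from zero. Hence
\[
f_{k+1}\le C'+C'f_k\sup_{s<t\le T}\int_s^te^{-\lambda(t'-s)}
V((t'-s)\wedge(t-t'))^{1-p}dt',
\]
where $C'$ is independent of $k$ and $\lambda$. Since $p-1<\theta$, \eqref{V} shows
that $V^{1-p}\in L_{1+\delta}(0,T)$ for some $\delta>0$. By H\"older's inequality,
the supremum tends to zero as $\lambda\to\infty$. For large $\lambda$ we get
$f_{k+1}\le C'+f_k/2$. Since $f_0\le1$, monotone convergence finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

By \eqref{scale} we may assume that $\beta=1$. Fix $\eta=(t,x)$ with $t>0$.

\emph{Step 1. Size-biasing.} Let $m_\varepsilon=\int_{z>\varepsilon}z\Pi(dz)$.
Iteration of the truncated equation gives
\[
u_\varepsilon(\eta)=e^{-m_\varepsilon t}\sum_{k\ge0}\sum\prod_{i=1}^k
z_iG(\xi_i,\xi_{i+1}),\qquad\xi_{k+1}=\eta,
\]
where the inner sum is over the chains with all sizes larger than $\varepsilon$.

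Let $(t_i,z_i)$ be a Poisson process on $[0,t]\times(\varepsilon,\infty)$ with
intensity $z\,ds\,\Pi(dz)$, and let $X_s=x+Z_{t-s}$. We take this Poisson
process, $Z$ and $N$ to be independent. Let $N^*$ consist of the \emph{planted}
atoms $(t_i,X_{t_i},z_i)$. The Mecke formula gives
\[
\E[u_\varepsilon(\eta)1_{\mathcal E}(N)]=\Pb(N+N^*\in\mathcal E)
\]
for every measurable set $\mathcal E$ of configurations. If $\mathcal E$ is stable
under adding atoms, it follows that
\begin{equation}\label{test}
\E[u_\varepsilon(\eta)\wedge1]\le\Pb(N\in\mathcal E)+\Pb(N^*\notin\mathcal E).
\end{equation}
The same is true if all atoms carry independent uniform labels and $\mathcal E$
depends on them. We shall construct $\mathcal E$ so that both terms are small.

\emph{Step 2. Choice of a size class.} Let $\Lambda$ be a large constant,
depending only on $L$ and fixed in Step 5. Put
\[
D(s)=\{z>0:e^{-0.42s}\le z^\theta\le e^{-0.38s}\}.
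\]
On $D(s)$ we have $h(z)\asymp z^\theta\ell(s)$. The sets $D((21/19)^is)$, $i\ge0$,
cover $\{z^\theta\le e^{-0.38s}\}$. So if
$s\ell(s)\int_{D(s)}z^{1+\theta}\Pi(dz)<\Lambda$ for all large $s$, then
$\I(\Pi)\le C\Lambda$. We take $C^*=C\Lambda$. Then there are arbitrarily large
$s_0$, and measures $\Pi'=\delta\,\Pi|_{D(s_0)}$ with $0<\delta\le1$, such that
\begin{equation}\label{Lam}
s_0\ell(s_0)\int z^{1+\theta}\Pi'(dz)=\Lambda .
\end{equation}
Call an atom \emph{active} if its size lies in $D(s_0)$ and its label is at most
$\delta$. From now on only active atoms are used, and
$\varepsilon<\min D(s_0)$.

Choose $k=2^{J+1}$ with $s_0^{1/3}\le k<2s_0^{1/3}$, and put
\[
s_j=2^{-j}s_0,\qquad\Delta_j=e^{-s_j},\qquad0\le j\le J+1 .
\]
Note that $s_J\ge s_0^{2/3}$, so $k=o(s_J)$. Below, $s_0$ is as large as needed,
depending on $\Lambda$ and $t$. The constants $c,C$ do not depend on $\Lambda$,
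$s_0$ or $j$.

\emph{Step 3. Merging.} For each $j\le J+1$ we define a rule that acts on time
intervals $I$ of length $\Delta_j$. It is translation invariant and depends only
on the active planted pairs $(t_i,z_i)$ in $I$. The rule either leaves $I$
unmarked and sets $\Theta_I=0$, or marks $I$. In the second case it selects a
chain of $2^j$ planted atoms in $I$ and a number $\Theta_I\in B_j$, where
\[
B_j=[e^{-0.42s_j},e^{-0.38s_j}]\quad(j\le J),\qquad B_{J+1}=[\Theta_*,2\Theta_*].
\]
The number $\Theta_*\in[1,e^{0.05s_J}]$ is chosen in Step 4. Put
\[
\mu_j=\Delta_j^{-1}\E\Theta_I,\qquad\lambda_j=s_j\ell(s_j)\mu_j .
\]

For $j=0$, we mark $I$ if it contains exactly one active planted atom, and set
$\Theta_I=z^\theta$, where $z$ is its size. By \eqref{Lam},
$\Delta_0\int z\Pi'(dz)\le\Lambda e^{-0.58s_0}$. Hence
$\Lambda/2\le\lambda_0\le\Lambda$.

Now let $|I|=\Delta_{j+1}$. Starting at its left end, place in $I$ consecutive
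intervals $I_1,\dots,I_n$ of length $\Delta_j$, where
$n=\lfloor e^{s_j/2}\rfloor$. We mark $I$ if exactly two of them, $I_i$ and
$I_{i+m}$, are marked and
\begin{equation}\label{merge}
\Theta_I:=\frac{\Theta_{I_i}\Theta_{I_{i+m}}\,\ell(s_j)}{m\Delta_j}\in B_{j+1}.
\end{equation}
The chain of $I$ is the union of the two chains.

Fix two values $\Theta_{I_i},\Theta_{I_{i+m}}\in B_j$ and write
$B_{j+1}=[x_1,x_2]$. The real numbers $m$ satisfying \eqref{merge} form an
interval whose endpoints have ratio $x_2/x_1\ge2$. This interval is contained in
\[
\big[\tfrac12e^{0.11s_j}\ell(s_j),\ e^{0.45s_j}\ell(s_j)\big]\subset[2,n/2].
\]
So the sum of $1/m$ over its integer points is comparable to $\log(x_2/x_1)$. For
each such $m$, the number of choices of $i$ lies between $n/2$ and $n$.

Suppose that $\mu_j\le e^{0.01s_j}$. Then the probability that at least one of the
other $n-2$ intervals is marked is at most
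\[
n\Delta_j\mu_je^{0.42s_j}\le e^{-0.07s_j}\le\tfrac12 .
\]
The $n$ intervals are independent, and different pairs $(i,m)$ give disjoint
events. Therefore
\[
\E\Theta_I\asymp n(\Delta_j\mu_j)^2\frac{\ell(s_j)}{\Delta_j}\log\frac{x_2}{x_1},
\]
that is,
\begin{equation}\label{rec}
\mu_{j+1}\asymp\mu_j^2\,\ell(s_j)\log\frac{x_2}{x_1}.
\end{equation}
For $j<J$ we have $\log(x_2/x_1)=0.02s_j$, so \eqref{rec} says that
$\lambda_{j+1}\asymp\lambda_j^2$. By induction,
\begin{equation}\label{lj}
(c\Lambda)^{2^j}\le\lambda_j\le(C\Lambda)^{2^j},\qquad j\le J .
\end{equation}
At each stage the upper bound gives $\mu_j\le(C\Lambda)^k\le e^{0.01s_j}$, because
$k=o(s_J)$. This justifies the assumption made above.

For a chain with successive time gaps $\tau_1,\dots,\tau_{k-1}$, define its weight
by
\[
W=\prod_{i=1}^kz_i^\theta\prod_{i=1}^{k-1}V(\tau_i)^{-\theta}.
\]
The gap created by the merging \eqref{merge} lies in
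$[(m-1)\Delta_j,(m+1)\Delta_j]\subset[\Delta_j,\Delta_{j+1}]$. By \eqref{V}, it
satisfies $V(\tau)^{-\theta}\ge c\,\ell(s_j)/(m\Delta_j)$. Hence the chain of a
marked interval of length $\Delta_{J+1}$ has $k$ atoms, all its gaps lie in
$[\Delta_0,1/e]$, and $W\ge c^k\Theta_*$.

\emph{Step 4. The planted configuration.} By \eqref{rec} and \eqref{lj}, an
interval of length $\Delta_{J+1}$ is marked with probability at least
\[
\frac{\E\Theta_I}{2\Theta_*}\ge
\frac{c\,\Delta_{J+1}(c\Lambda)^k}{\Theta_*\,s_J^2\,\ell(s_J)}.
\]
Call a marked interval \emph{good} if the positions $y_1,\dots,y_k$ of the atoms
of its chain satisfy
\begin{equation}\label{near}
|y_{i+1}-y_i|\le Ka(\tau_i),\qquad1\le i<k .
\end{equation}
The marks do not depend on $Z$. By \eqref{tight} and the independence of
increments, a marked interval is good with conditional probability at least
$2^{-k}$. Disjoint intervals are good independently of each other.

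Place $\lfloor t/\Delta_{J+1}\rfloor$ disjoint intervals in $[0,t]$. Every fixed
power of $s_0$ is $o(2^k)$. So the number of good intervals is binomial with mean
at least $(c_2\Lambda)^k/\Theta_*$, where $c_2=c_2(L)$. We require
$\Lambda\ge2/c_2$ and take
\[
\Theta_*=(c_2\Lambda/2)^k .
\]
This number lies in $[1,e^{0.05s_J}]$, and the mean is at least $2^k$. The chain of
a good interval has $W\ge(c_3\Lambda)^k$, where $c_3=c_3(L)$.

For $R>0$, let $\mathcal E$ be the set of configurations that contain a chain of
$k$ active atoms with the following properties: its times lie in $[0,t]$, its
gaps lie in $[\Delta_0,1/e]$, $|y_1-x|\le R$, \eqref{near} holds, and
$W\ge(c_3\Lambda)^k$. We have shown that
\begin{equation}\label{planted}
\Pb(N^*\notin\mathcal E)\le e^{-2^k}+\Pb\Big(\sup_{s\le t}|Z_s|>R\Big).
\end{equation}

\emph{Step 5. The original configuration.} We bound $\Pb(N\in\mathcal E)$ by the
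expected number of such chains of $N$. Replace the indicator of the condition on
$W$ by $(W/(c_3\Lambda)^k)^{1+1/\theta}$. Integration over $y_{i+1}$ subject to
\eqref{near} gives a factor $CV(\tau_i)$. Thus
\[
\Pb(N\in\mathcal E)\le\frac{CtR^d}{(c_3\Lambda)^{k(1+1/\theta)}}
\Big(\int z^{1+\theta}\Pi'(dz)\Big)^k
\Big(C\int_{\Delta_0}^{1/e}V(\tau)^{-\theta}d\tau\Big)^{k-1}.
\]
By \eqref{V} and \eqref{ell}, the last integral is at most $Cs_0\ell(s_0)$. By
\eqref{Lam},
\[
\Pb(N\in\mathcal E)\le CtR^d\big[C\Lambda\,(c_3\Lambda)^{-1-1/\theta}\big]^k .
\]
Fix $\Lambda$ so large that the bracket is at most $1/2$. By \eqref{test} and
\eqref{planted},
\[
\limsup_{\varepsilon\to0}\E[u_\varepsilon(\eta)\wedge1]
\le CtR^d2^{-k}+e^{-2^k}+\Pb\Big(\sup_{s\le t}|Z_s|>R\Big).
\]
Let $s_0\to\infty$ and then $R\to\infty$. This proves Theorem \ref{t2}.\qed

\subsection{Proof of the main theorem}

\emph{Existence.} Let $M=2C_p\beta$. We first show that $1\in\mathbb X_M$. Let $S$
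be the sum \eqref{S} built from $N'$, with every size multiplied by $2C_0M$. If
$c_*$ is small, then $\I(\Pi_{2C_0M})<c_1$ by \eqref{scale}, and Proposition
\ref{p2} applies to $S$. We have $G\le C_0\rho$ and
$\int\rho((0,y),\xi_1)dy=1$. Minkowski's inequality for the $\ell_2$ norm over
chains gives
\[
(2M)^kQ_k(1;\eta)\le\int\rho((0,y),\eta)\,S((0,y),\eta)\,dy .
\]
By Jensen's inequality, $[1]_{k,\eta}\le C'(2M)^{-k}$ uniformly in $\eta$. So
$|1|_M<\infty$.

By Proposition \ref{p1}, for $v,v'\in\mathbb X_M$ and each $\eta$,
\begin{equation}\label{contr}
\sum_kM^k[\K^\kappa(F(v)-F(v'))]_{k,\eta}\le\frac12\sum_kM^k[v-v']_{k,\eta}.
\end{equation}
Thus $v\mapsto T_tg+\K F(v)$ maps $\mathbb X_M$ into itself and is a contraction.
The differences of its Picard iterates decay geometrically in $|\cdot|_M$. Their
series converges a.s.\ at each point, and its sum is predictable and is the limit
in $\mathbb X_M$. This gives a unique solution $u$ in $\mathbb X_M$, together
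with the stated bound.

The same argument with $\K_\varepsilon$ shows that $u_\varepsilon\in\mathbb X_M$.
We have
\[
u-u_\varepsilon=\K_\varepsilon(F(u)-F(u_\varepsilon))+(\K-\K_\varepsilon)F(u).
\]
By \eqref{contr}, Proposition \ref{p1} and dominated convergence,
\[
\sum_kM^k[u-u_\varepsilon]_{k,\eta}
\le2\sum_kM^k[(\K-\K_\varepsilon)F(u)]_{k,\eta}\to0 .
\]
The term $k=0$ gives the convergence in $L_p(\Omega)$.

\emph{Uniqueness for linear $F$.} Let $F(u)=\beta'u$, and let $v$ be the difference
of two solutions. Let $f\ge0$ be a bounded Borel function with compact support in
$E\times\R_0$. The martingale
\[
Y_t=\exp\Big(-\int_{s\le t}f\,dN+\int_{s\le t}(1-e^{-f})\,d\xi\,\Pi(dz)\Big)
\]
is bounded and satisfies $dY=Y_-\int(e^{-f}-1)\,dq$. By the product formula, the
bounded function $m(t,x)=\E[v(t,x)Y_t]$ solves
\[
m(\eta)=\beta'\int G(\xi,\eta)\,m(\xi)\,z\,(e^{-f(\xi,z)}-1)\,d\xi\,\Pi(dz).
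\]
Gronwall's lemma gives $m=0$. The variables $\exp(-\int_{s\le t}f\,dN)$ form a
multiplicative class that generates the $\sigma$-algebra of the noise up to time
$t$. Hence $v(t,x)=0$ a.s. This completes the proof of (i).

\emph{Nonexistence.} Suppose that $u$ is a solution, $|F(u)|\ge\beta|u|$ and
$g_0=\inf g>0$. Fix $\eta=(t,x)$ with $t>0$. We have $\E u(s,y)=T_sg(y)\ge g_0$.
Given $N'$, the map $Q_k(\cdot;\eta)$ is a seminorm. Jensen's inequality gives
\[
g_0[1]_{k,\eta}\le[Tg]_{k,\eta}\le[u]_{k,\eta}.
\]
By the lower bound in Proposition \ref{p1}(ii),
\[
\beta[u]_{k+1,\eta}\le[F(u)]_{k+1,\eta}\le C_p[u-Tg]_{k,\eta}\le2C_p[u]_{k,\eta}.
\]
Since $[u]_{0,\eta}<\infty$, we conclude that
$[1]_{k,\eta}\le C'(2C_p/\beta)^k$ for all $k$.

Let $\beta_1=\beta/(4C_p^2)$ and $\kappa(z)=|z|1_{|z|>\varepsilon}$. Consider the
linear equation with coefficient $\beta_1$ and initial value $1$, driven by the
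positive jumps $|z|$. Its truncated solution is
\[
\tilde u_\varepsilon=\sum_{k\ge0}(\beta_1\K^\kappa)^k1 .
\]
The series converges in $L_1(\Omega)$, because $\int\kappa\,d\Pi<\infty$. Applying
Proposition \ref{p1}(ii) $k$ times to the $k$th term, we get
\[
\big(\E\,\tilde u_\varepsilon(\eta)^p\big)^{1/p}
\le\sum_k(\beta_1C_p)^k[1]_{k,\eta}\le2C',
\]
uniformly in $\varepsilon$. So the variables $\tilde u_\varepsilon(\eta)$ are
uniformly integrable. They have mean $1$, and therefore cannot tend to zero in
probability. Replacing $z$ by $|z|$ does not change $\I(\Pi)$. By Theorem
\ref{t2}, $\beta_1^{1+\theta}\I(\Pi)\le C^*$. This proves (ii) with
$C_*=(4C_p^2)^{1+\theta}C^*$.\qed

\section{Appendix}

\subsection{A decoupling estimate}

The following inequality belongs to the theory of tangent processes (see
\cite{KW}). We include the short proof.

\begin{lemma}\label{lA}
Let $N$ be a Poisson measure on $[0,T]\times U$ with respect to some filtration,
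with $\sigma$-finite intensity $dt\,m(du)$. Let $H$ be predictable with values in
$[0,\infty]$, and let $0<\gamma<1$. Put
\[
\Psi=\gamma(1-\gamma)\int_0^\infty
\E\Big[1\wedge\int(1\wedge rH)\,dt\,dm\Big]\frac{dr}{r^{1+\gamma}}.
\]
Then $\frac13\Psi\le\E(\int H\,dN)^\gamma\le2\Psi$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $m$ is finite. Fix $r>0$. Let
$X_t=\int_{s\le t}(1\wedge rH)\,dN$, and let $A_t$ be its continuous compensator.

If $\tau$ is the first time at which $A\ge1$, then
\[
\E(1\wedge X_T)\le\E X_{\tau\wedge T}+\Pb(\tau\le T)
=\E A_{\tau\wedge T}+\Pb(A_T\ge1)\le2\E(1\wedge A_T).
\]
If $\tau$ is the first time at which $X\ge1$, then
$X_{\tau\wedge T}\le2(1\wedge X_T)$, because the jumps of $X$ are at most $1$.
Hence
\[
\E(1\wedge A_T)\le\E A_{\tau\wedge T}+\Pb(\tau\le T)
=\E X_{\tau\wedge T}+\Pb(X_T\ge1)\le3\E(1\wedge X_T).
\]
Finally, $1\wedge X_T=1\wedge(r\int H\,dN)$. It remains to integrate in $r$, using
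\[
x^\gamma=\gamma(1-\gamma)\int_0^\infty(1\wedge rx)\,r^{-1-\gamma}dr .\qedhere
\]
\end{proof}

\end{document}
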